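# The Lovász Local Lemma in Doubly Logarithmic Parallel Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Take a $k$-CNF formula of size $N$ in which no variable occurs in more than $2^{(1-\varepsilon)k}$ clauses. For large $k$, the Lovász Local Lemma says that the formula is satisfiable. We ask how quickly polynomially many processors can find a satisfying assignment.

Deterministic algorithms for this regime take time $O(\log^3 N)$ [CGH13] and $O(\log^2 N)$ [HH17]. The latter bound is the cost of computing one maximal independent set in an arbitrary graph.

We give a deterministic CRCW PRAM algorithm that takes time $O(\log\log N)$, for every fixed $\varepsilon>0$ and all sufficiently large $k$. It applies to arbitrary bad events that have probability at most $2^{-k}$ and depend on $O(k)$ bits.

The main tool is a preprocessing step that adds new bad events, called *cores*, to the instance. A core captures a common cause of many simultaneous violations. Once cores are given priority, the violated events form graphs of bounded growth, apart from very rare obstructions.

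## 1 Introduction

The Lovász Local Lemma (LLL) [EL75] shows that unlikely events with limited dependence can all be avoided at once. This paper is about the parallel time needed to find such an outcome.

**Problem Definition:** Fix constants $\varepsilon\in(0,1)$ and $c\ge1$. An *$(\varepsilon,c,k)$-instance* is a collection of *bad events* over independent uniform bits such that:

1. each event is given by a list of at most $ck$ variables and a truth table;
2. each event has probability at most $2^{-k}$;
3. each variable occurs in at most $2^{(1-\varepsilon)k}$ events.

The goal is an assignment under which no bad event holds. We write $N$ for the input size. The integer $k$ may grow with $N$.

**Motivation:** The model cases are $k$-SAT with bounded occurrences and two-coloring of $k$-uniform hypergraphs. The exponent $1-\varepsilon$ is essentially optimal, since $2^k$ occurrences per variable allow an unsatisfiable $k$-CNF formula. Under the local lemma condition, a random assignment violates only a sparse set of constraints. It is natural to hope that these can be repaired almost simultaneously.

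**Prior Work:** Beck [Bec91] gave the first algorithmic version of the lemma. Alon [Alo91] obtained deterministic $\mathsf{NC}^1$ algorithms when the dependency degree is at most $2^{k/500}$. Moser and Tardos [MT10] essentially matched the existential bound. Their randomized parallel algorithm repeatedly resamples a maximal independent set (MIS) of the violated events.

Chandrasekaran, Goyal and Haeupler [CGH13] derandomized this algorithm with an $\varepsilon$ loss in the exponent. Haeupler and Harris [HH17] reduced the number of MIS computations to one, and Harris [Har22] extended the approach to more general events. Chung, Pettie and Su [CPS17] avoided MIS altogether, but their condition allows degree only about $2^{k/2}$.

Sublogarithmic round complexities are known in models that charge only for communication. Randomized results include algorithms for the LOCAL model [FG17, FGH+26] and for massively parallel computation with linear memory [Dav25]. A deterministic massively parallel algorithm of [CDP21] is fast when the degree is very small. These results leave the following question.

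> *With dependency degree $2^{(1-\varepsilon)k}$, can a deterministic PRAM solve the local lemma in sublogarithmic time?*

We show that it can, with an exponential margin.

> **Result 1** (formalized as Theorem 1). For all fixed $\varepsilon,c$ and all sufficiently large $k$, every $(\varepsilon,c,k)$-instance can be solved deterministically in $O(\log\log N)$ time on a CRCW PRAM with $\mathrm{poly}(N)$ processors.

| Reference | Degree for $k$-SAT | Time | Type |
|---|---|---|---|
| [Alo91] | $2^{k/500}$ | $O(\log N)$ | deterministic |
| [CPS17] | $\Theta(2^{k/2})$ | $O(\log N)$ | randomized |
| [MT10] | $(1-\varepsilon)2^k/e$ | $O(\log^2N)$ | randomized |
| [CGH13] | $2^{(1-\varepsilon)k}/e$ | $O(\log^3N)$ | deterministic |
| [HH17, Har22] | $2^{(1-\varepsilon)k}/e$ | $\tilde O(\log^2N)$ | deterministic |
| **This work** | $2^{(1-\varepsilon)k}$, large $k$ | $O(\log\log N)$ | deterministic |

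*Table 1: CRCW PRAM bounds for fixed $\varepsilon$. The earlier deterministic bounds also hold without concurrent access.*

Our algorithm relies on concurrent writes, and the exponent of its processor bound depends on $\varepsilon$ and $c$. It does not cover small $k$ near the threshold, or the asymmetric criteria and more general events treated in [Har22].

## 2 Our Techniques

### 2.1 Key Tool: Bounded Growth via Cores

**Why MIS is an obstacle:** Divide the variables into blocks of size $k/2$, and take a graph of degree $2^{(1-\varepsilon)k}$ on the blocks. For each edge, add a clause saying that some variable in its two blocks is true. A block is all false with probability $2^{-k/2}$. The violated clauses therefore form a graph of degree about $2^{(1/2-\varepsilon)k}$, and an MIS of them is a maximal matching in that graph.

**Cores:** In this example we should instead forbid the event that a block is all false. This event is less likely than the sum of the probabilities of the clauses it explains. Replacing many constraints by their common part recalls Razborov's plucking of sunflowers [Raz85].

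In general, overlapping events need not have a common part. We use fingerprints and containers, in the style of [KW82, BMS15, ST15], to describe all overlaps by only $2^{\gamma k}$ patterns, for a small constant $\gamma$. For a pattern shared by many events, we add a *core*. It holds when the values in the container make those events too likely.

An event is *active* if it holds and none of its cores holds. Many disjoint active events of similar weight can lie close together only if a certain small configuration holds. We call these configurations *tangles*, and show that they are extremely unlikely.

### 2.2 Overview of the Algorithm

We run the Moser–Tardos process on bad events, cores and tangles together, choosing the order of resampling carefully. When no tangle holds, an MIS of the active events is easy to compute.

After a constant number of MIS rounds, every remaining violation has a long history of resamplings behind it. Such violations are rare enough to form small clusters, as in Beck's shattering method [Bec91]. A cluster's next several rounds have a description of $O(\log N)$ bits, so we can test all descriptions at once.

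The longer the histories are, the more rounds we can perform in one step. Histories thus grow geometrically. They never exceed $O(\log N)$, so $O(\log\log N)$ steps suffice. The same procedure removes the tangles before each MIS round.

## 3 Bounding Overlaps via Cores

This section is independent of the model of computation. Fix an $(\varepsilon,c,k)$-instance and a positive integer $r$. By decreasing $\varepsilon$, assume that $1/\varepsilon$ is an integer. Hidden constants depend on $\varepsilon,c,r$, and $k$ is sufficiently large in terms of these. Logarithms are binary. Set
$$\alpha=\frac\varepsilon4,\quad \beta=\frac{\varepsilon^2}{128},\quad H=\frac1\beta,\quad \gamma=\frac{\varepsilon\beta}{40},\quad \Lambda=2^{\beta k},\quad D=2^{(1-\varepsilon/2)k}.$$
Note that
$$2^{-k}D^{1+\alpha}\le 2^{-\varepsilon k/4}.\tag{1}$$

### 3.1 Definitions

An event $E$ has a variable set $\mathrm{vbl}(E)$. Two events *overlap* if they share a variable, and are *disjoint* otherwise. We write $X_W$ for the values of the variables in $W$.

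Every event gets an integer weight $w(E)$. *Class $i$* consists of the events with weight in $[\Lambda^i,\Lambda^{i+1})$. The bad events have weight $1$. We process classes $0,\dots,H-1$ in order, and processing a class creates events in higher classes. Events in class $i$ will have at most $c_ik$ variables, where $c_0=c$.

To process class $i$, first choose constants $2\le q_1<\dots<q_{2r}$, one after another. Write
$$M_j=c_i\Big(j+2\sum_{j'<j}q_{j'}\Big),\qquad h_j=1+\lfloor k/\log q_j\rfloor .$$
We choose $q_j$ so large that
$$\text{a set of size at most }M_jk\text{ has at most }2^{\gamma k}\text{ subsets of size at most }h_j.\tag{2}$$
This is possible because there are at most $(eM_j\log q_j)^{h_j}$ such subsets, and $M_j$ does not depend on $q_j$. Put $c_{i+1}=2q_{2r}c_i$.

For a nonempty variable set $T$, let $w(T)$ be the total weight of the class-$i$ events containing $T$. Fix integer estimates $\tilde w(T)\in[w(T),2w(T)]$. If $w(T)>0$, the *container* of $T$ is
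$$U_j(T)=\{z:\tilde w(T\cup\{z\})\ge \tilde w(T)/q_j\}.$$
It contains $T$. Since $\sum_z w(T\cup\{z\})\le c_ik\,w(T)$, it has at most $2q_jc_ik$ elements.

**Definition 3.1 (Cores).** For every $j\le2r$ and every $T$ with $1\le|T|\le h_j$ and $\tilde w(T)\ge\Lambda^{i+1}$, create an event $C_j(T)$ with variable set $U=U_j(T)$ and weight $\tilde w(T)$. To define it, let
$$\sigma(X_U)=\sum_{\substack{E\text{ in class }i\\ T\subseteq \mathrm{vbl}(E)}}\Pr[E\mid X_U],\qquad \theta(T)=\left(\frac{\Lambda^{i+1}}{\tilde w(T)}\right)^{\alpha}\le1,$$
and fix estimates $\tilde\sigma(X_U)\in[\sigma(X_U),2\sigma(X_U)]$. The event $C_j(T)$ holds when $\tilde\sigma(X_U)>2\theta(T)$. It is a *core of* every event in the sum.

From now on, *event* means a bad event or a core. An event is *active* under an assignment if it holds and none of its cores holds. The *closure* $\mathrm{cl}(E)$ is the union of the variable sets of $E$, its cores, their cores, and so on. Let $\Gamma$ be the overlap graph on the events.

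### 3.2 Consequences of Adding Cores

**Claim 3.2.** The events containing any given variable have total weight at most $D$. Every event satisfies $\Pr[E]\le2^{-k}w(E)^{1+\alpha}$.

*Proof.* Fix a variable $z$. By (2), the cores that are created from class $i$ and contain $z$ have total weight at most
$$\sum_j 2q_j\sum_{|T|\le h_j}w(T\cup\{z\})\le\sum_j2q_j2^{\gamma k}w(\{z\})\le(2^{2\gamma k}-1)\,w(\{z\}).$$
Processing one class thus multiplies the total weight at $z$ by at most $2^{2\gamma k}$. The final weight is at most $2^{(1-\varepsilon+2\gamma H)k}\le D$.

The probability bound holds for bad events. For a core, induction gives $\mathbf E[\sigma]\le2^{-k}w(T)\Lambda^{\alpha(i+1)}$. The core holds only if $\sigma>\theta(T)$. By Markov's inequality, its probability is at most $2^{-k}\tilde w(T)^{1+\alpha}$. ∎

Since $D<\Lambda^H$, every event lies in one of the $H$ classes. Each variable lies in at most $D$ events, so closed neighborhoods in $\Gamma$ have size at most $O(kD)\le2^k$.

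**Claim 3.3.** Every event $E$ has $|\mathrm{cl}(E)|\le2^{\varepsilon k/20}$. Every variable $z$ satisfies
$$\sum_{E:\,z\in\mathrm{cl}(E)}\Pr[E]\le H^22^{-\varepsilon k/4}.$$

*Proof.* An event has at most $2r2^{\gamma k}$ cores, all in higher classes. Hence $|\mathrm{cl}(E)|\le O(k)(1+2r2^{\gamma k})^H\le2^{\varepsilon k/20}$.

The events having $C$ as a core have total weight at most $w(C)$. So, for each $t<H$, the events that reach an event containing $z$ in exactly $t$ core steps have total weight at most $D$. By Claim 3.2, the required sum is at most $2^{-k}(HD)^{1+\alpha}$. Now apply (1). ∎

Let $I$ be a nonempty subset of the variables of a class-$i$ event. Its *$j$-fingerprint* $T$ is built as follows. Start with the first variable of $I$. While $I\not\subseteq U_j(T)$, add to $T$ the first variable of $I\setminus U_j(T)$.

Each addition divides $\tilde w(T)$ by more than $q_j$, and $\tilde w(T)$ stays between $1$ and $2D\le2^k$. Therefore
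$$T\subseteq I\subseteq U_j(T),\qquad |T|\le h_j.$$

**Claim 3.4.** Let $|W|\le M_jk$, and fix $X_W$. Group the class-$i$ events $E$ that meet $W$ by the $j$-fingerprint $T$ of $\mathrm{vbl}(E)\cap W$. There are at most $2^{\gamma k}$ groups. If $C_j(T)$ does not exist, the group of $T$ has at most $\Lambda$ events. Otherwise,
$$\sum_{E\text{ in the group}}\Pr[E\wedge\neg C_j(T)\mid X_W]\le2\theta(T).$$

*Proof.* The number of groups is bounded by (2). If the core does not exist, then $w(T)<\Lambda^{i+1}$, while each event of the class has weight at least $\Lambda^i$.

Otherwise let $U=U_j(T)$. Each event in the group has $\mathrm{vbl}(E)\cap W\subseteq U$, so $\Pr[E\mid X_{U\cup W}]=\Pr[E\mid X_U]$. Whenever the core fails, these probabilities sum to at most $2\theta(T)$. Average over $X_{U\setminus W}$. ∎

### 3.3 Bounding the Growth

**Definition 3.5 (Tangles).** A *tangle centered at* an event $B$ is a star or a comb.

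- A *star* consists of $r$ pairwise disjoint events that overlap $B$. It holds if all of them hold. Its variable set is the union of theirs.
- A *comb* is a sequence $E_1,\dots,E_{2r}$ of events in the class of $B$. Put $W_0=\mathrm{vbl}(B)$. Let $T_j$ be the $j$-fingerprint of $\mathrm{vbl}(E_j)\cap W_{j-1}$. Obtain $W_j$ from $W_{j-1}$ by adding the variables of $E_j$, and those of $C_j(T_j)$ if this core exists. For odd $j$, we require that $E_j$ overlaps $B$, and that $E_{j+1}$ overlaps $E_j$ and avoids $W_{j-1}$. The comb holds if every $E_j$ holds and none of the existing cores $C_j(T_j)$ holds. Its variable set is $W_{2r}$.

In a comb, $|W_{j-1}|\le M_jk$. Every tangle has $O(k)$ variables, all belonging to events within distance $3$ of its center in $\Gamma$. Each event is the center of $2^{O(k)}$ tangles.

**Lemma 3.6.** The probabilities of the tangles centered at an event $B$ sum to at most $2\cdot2^{-\beta rk}$.

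*Proof.* By Claim 3.2 and (1), stars contribute at most $(O(k)2^{-\varepsilon k/4})^r\le2^{-\beta rk}$.

For combs, let $i$ be the class of $B$. Fix an odd $j$, the events $E_1,\dots,E_{j-1}$, and the values $X_{W_{j-1}}$. These values determine all earlier requirements of the comb. We sum, over pairs $(E_j,E_{j+1})$, the conditional probability of the requirements at positions $j$ and $j+1$.

First take the pairs with $\tilde w(T_{j+1})\ge2^{\varepsilon k/8}\Lambda^{i+1}$. Their core at position $j+1$ exists, and $\theta(T_{j+1})\le2^{-4\beta k}$. Given $E_j$ and $X_{W_j}$, Claim 3.4 bounds the sum over $E_{j+1}$ by $2\cdot2^{(\gamma-4\beta)k}$. The same claim bounds the sum over $E_j$ by $2\Lambda2^{\gamma k}$. These pairs contribute at most $4\cdot2^{(2\gamma-3\beta)k}$.

For the remaining pairs, retain only the requirement that $E_{j+1}$ holds. This event is independent of $X_{W_{j-1}}$. There are at most $c_ikD/\Lambda^i$ choices for $E_j$, and then at most $2^{\gamma k}$ choices for $T_{j+1}$. The class-$i$ events containing $T_{j+1}$ have total probability at most $2^{-k}D^\alpha2^{\varepsilon k/8}\Lambda^{i+1}$. By (1), these pairs contribute at most $c_ik\,2^{(\gamma+\beta-\varepsilon/8)k}$.

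Since $\gamma\le\beta/40$ and $\varepsilon/8\ge16\beta$, the two contributions sum to at most $2^{-\beta k}$. Apply this bound to the $r$ pairs, from last to first. ∎

A graph has *growth at most $\rho$* if no ball of radius $2$ contains an independent set of more than $\rho$ vertices. This property passes to induced subgraphs.

**Lemma 3.7.** If no tangle holds, the active events of each class induce a subgraph of $\Gamma$ with growth at most $4r^2$.

*Proof.* Suppose that this subgraph has more than $4r^2$ disjoint events within distance $2$ of a vertex $B$. Call this family $\mathcal F$. Since no star holds, each event overlaps fewer than $r$ members of $\mathcal F$.

We build a comb centered at $B$. For odd $j$, the set $W_{j-1}$ is the union of the variable sets of fewer than $4r$ events. Some member of $\mathcal F$ therefore avoids $W_{j-1}$; take it as $E_{j+1}$. It does not overlap $B$, so an active event of the same class overlaps both; take that event as $E_j$. All chosen events are active. The resulting comb holds, which is a contradiction. ∎

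## 4 Preliminaries

We use the Common CRCW PRAM with $O(\log N)$-bit words and standard arithmetic. With polynomially many processors, it computes an OR, an AND or a minimum of polynomially many values in constant time. We use two published results.

**Fact 4.1** ([GZ95]). Given $n$ nonnegative $O(\log n)$-bit integers $a_1,\dots,a_n$, this machine can deterministically compute, in $O(\log\log n)$ time, integers $0=b_0,b_1,\dots,b_n$ with
$$\sum_{j\le i}a_j\le b_i\le2\sum_{j\le i}a_j\qquad\text{and}\qquad b_i-b_{i-1}\ge a_i.$$

This gives factor-two estimates of sums. It also lets a vertex of degree $d$ number its edges by distinct *ports* in $\{1,\dots,2d\}$.

**Fact 4.2** ([AGHP92]). Let $p>M$ be an odd prime, and let $s\in\mathbb F_p$ be uniform. The $M$ bits recording whether $s,s+1,\dots,s+M-1$ are nonzero squares form an $O(M/\sqrt p)$-biased distribution.

Under a $\delta$-biased distribution, a condition on $b$ bits has probability within $2^b\delta$ of its uniform probability. For $p=\mathrm{poly}(N)$, the prime and all $p$ strings can be found in constant time by exhaustive search.

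The next lemma adapts the bit-comparison approach of Schneider and Wattenhofer [SW08], which builds on Cole and Vishkin [CV86]. We prove it in Appendix A.

**Lemma 4.3.** For fixed $\rho$, an MIS of a graph with $\mathrm{poly}(N)$ vertices and growth at most $\rho$ can be computed deterministically in $O(\log\log N)$ time with polynomially many processors.

## 5 The Local Lemma via Cores

### 5.1 Algorithm and Definitions

**Theorem 1.** For every $\varepsilon\in(0,1)$ and $c\ge1$, there are a constant $k_0$ and a deterministic Common CRCW PRAM algorithm with the following guarantee. Given an $(\varepsilon,c,k)$-instance of size $N$ with $k\ge k_0$, it finds an assignment avoiding all bad events in $O(\log\log N)$ time, using $N^{O(1)}$ processors.

The same holds for $k$-CNF formulas given as lists of clauses, each on $k$ distinct variables, when every variable occurs in at most $2^{(1-\varepsilon)k}$ clauses.

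Discard bad events that never hold. Every remaining one has at least $k$ variables, so its truth table shows that $2^k\le N$. Set
$$\kappa=20/\varepsilon,\qquad \tau_0=35\kappa,\qquad r=H(2H+\tau_0+1),$$
and apply Section 3 with this $r$. Let $L=\lceil C\log N/k\rceil\ge\tau_0$, where $C$ is a sufficiently large constant. Thus $kL=O(\log N)$.

**Labels:** A *label* is an event or a tangle. There are $\mathrm{poly}(N)$ labels. An event has *size* $1$, and a tangle has size $\tau_0$. The *site* of an event is the event itself, and the site of a tangle is its center. The *distance* between two labels is the distance between their sites in $\Gamma$.

The closure of a tangle is its variable set. Two labels are *linked* if their closures intersect. Overlapping labels are linked and have distance at most $7$. Linked labels have distance at most $2H$.

**Executions:** As in [MT10], a *table* $Y$ contains a bit $Y[x,t]$ for each variable $x$ and row $0\le t<3L$. Each variable starts in row $0$. *Resampling* a label moves each of its variables to its next row.

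An *execution* is a sequence of resamplings in which each label holds just before it is resampled. Its entries are called *nodes*. Its *pieces* are the connected components of the nodes under the link relation. The size of a piece is the sum of the sizes of its nodes. The algorithm stores only the current rows; executions and pieces serve the analysis.

A family of pieces is *$\ell$-connected* if it becomes connected when we join pieces containing nodes at distance at most $\ell$.

**Definition 5.1.** A table is *good* if every execution from it satisfies both conditions below.

- (a) Every piece has size less than $2L$.
- (b) For every integer $\ell\ge1$, every $\ell$-connected family of pieces, each of size at least $\kappa\ell$, has total size less than $L$.

By (a), an execution from a good table never runs out of rows.

A set $\mathcal A$ of labels is *$\tau$-ready* if every label of $\mathcal A$ that currently holds would, if resampled next, belong to a piece of size at least $\tau$. The following lemma is proved in Section 6.

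**Lemma 5.2.** Suppose that the table is good and $\mathcal A$ is $\tau_0$-ready. There is a procedure $\mathsf{Finish}(\mathcal A)$ that extends the current execution, using labels of $\mathcal A$, until no label of $\mathcal A$ holds. It takes $O(\log\log N)$ time and polynomially many processors.

> **Algorithm 1**
>
> 1. Construct all cores and tangles.
> 2. For every table in the sample space of Fact 4.2, with a sufficiently large $p=\mathrm{poly}(N)$, do the following in parallel.
>    1. Repeat $\tau_0$ times: run $\mathsf{Finish}$ on the tangles, and then resample an MIS of the active events.
>    2. Run $\mathsf{Finish}$ on the bad events.
> 3. Output the first resulting assignment that avoids all bad events.

Every branch is stopped after the time needed for a good table. A branch is also stopped if it requires a row or a choice that does not exist.

### 5.2 Algorithm Analysis

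We first show that the sample space contains a good table. Define
$$\pi(b)=\Pr[b]\cdot2^{\varepsilon k\,\mathrm{size}(b)/10}.$$

**Claim 5.3.** For every label $a$, the sum of $\pi(b)$ over labels linked to $a$ is at most $1$. The sum over labels within distance $\ell$ of $a$ is at most $2^{\ell k}$.

*Proof.* By Claim 3.3, the linked events contribute at most
$$2^{\varepsilon k/20}\cdot H^22^{-\varepsilon k/4}\cdot2^{\varepsilon k/10}\le\tfrac12.$$
Linked tangles have at most $2^{2Hk}$ possible centers. By Lemma 3.6, they contribute at most $2^{2Hk}\cdot2\cdot2^{-\beta rk}\cdot2^{\tau_0k}\le\frac12$.

These estimates also show that the labels at any one site contribute at most $1$. There are at most $2^{\ell k}$ sites within distance $\ell$. ∎

**Lemma 5.4.** The sample space in Algorithm 1 contains a good table.

*Proof.* We use a variant of the witness trees of [MT10]. As in [CGH13], we restrict attention to a narrow range of sizes.

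A *diagram* consists of an integer $1\le\ell\le3L$ and an ordered rooted tree whose vertices carry labels. Each edge has one of four types: up, down, short or long. Edges at the root are short. The ends of a long edge have distance at most $\ell$, and the ends of any other edge are linked.

Assign *heights* to the non-root vertices as follows. Remove the root and all short and long edges. Within each remaining component, a child is one higher than its parent across an up edge, and one lower across a down edge. Normalize the minimum height in each component to $1$.

Let $S$ be the total size of the non-root labels. We require that:

- $L\le S<3L$;
- there are at most $S/(\kappa\ell)$ long edges;
- overlapping non-root vertices have different heights.

The diagram *occurs* in a table if every non-root label holds under the following reading rule. A vertex reads variable $x$ from the row equal to the number of lower non-root vertices containing $x$. Different vertices read different cells. In a uniform table, the diagram therefore occurs with probability $\prod_b\Pr[b]$, taken over its non-root vertices.

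*A table in which no diagram occurs is good.* In an execution, give each node height one more than the largest height of an earlier overlapping node, or height $1$ if there is none. Join each node of height $h>1$ to an earlier overlapping node of height $h-1$. This produces a forest, and each of its trees has a node of height $1$.

Extend this forest by short edges to a spanning tree of each piece. However that tree is rooted, its forest edges can be marked up or down so that the rule above recovers the heights. All nodes containing a given variable belong to one piece, and their heights increase with time. Thus the reading rule recovers exactly the cells used in the execution.

Suppose that (a) fails. Take a shortest execution with a piece of size at least $2L$, and delete its last node $a$. All remaining pieces have size less than $2L$. Those linked to $a$ have total size at least $2L-\tau_0\ge L$. Choose some of them with total size in $[L,3L)$, and attach them by short edges to a root labeled $a$. This gives a diagram that occurs.

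Suppose that (a) holds and (b) fails. Add pieces from the offending family one at a time, keeping them $\ell$-connected, until their total size $S$ reaches $L$. Then $S<3L$. There are at most $S/(\kappa\ell)$ pieces, so fewer than that many long edges connect them. Attach a root carrying a copy of any one of their labels. Again a diagram occurs.

*Diagrams are unlikely.* Consider a diagram with $s$ non-root vertices and $g$ long edges. Since $g\ell\le\varepsilon S/20$ and $S\ge\max(s,L)$,
$$\prod_b\Pr[b]\le2^{-\varepsilon kS/20}\,2^{-g\ell k}\prod_b\pi(b)\le2^{-\varepsilon kL/40}\,32^{-s}\,2^{-g\ell k}\prod_b\pi(b).$$
Fix $\ell$, the root label, the tree and its edge types. Summing from the leaves upward, Claim 5.3 bounds the sum of $2^{-g\ell k}\prod_b\pi(b)$ over all labelings by $1$. There are at most $16^s$ ordered trees with $s$ typed edges. The expected number of occurring diagrams is thus at most
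$$3L\cdot(\text{number of labels})\cdot2^{-\varepsilon kL/40}\le\tfrac14,$$
provided that $C$ is large enough.

Finally, each label is linked to $2^{O(k)}$ others, and the long edges of a diagram have total length $O(L)$. So there are $\mathrm{poly}(N)\,2^{O(kL)}=\mathrm{poly}(N)$ diagrams. Each reads $O(kL)=O(\log N)$ cells. A sufficiently small inverse-polynomial bias keeps their expected number below $1$. ∎

**Claim 5.5.** After step 2.1, the set of events is $\tau_0$-ready.

*Proof.* We show by induction that after $t$ iterations it is $\min(t+1,\tau_0)$-ready. The case $t=0$ is immediate.

Let $b$ hold after iteration $t$. If $b$ overlaps the MIS of that iteration, it is linked to a member of it. Otherwise $b$ held just before the MIS was resampled. Repeatedly passing to a core that holds leads from $b$ to an active event. That event overlaps a member of the MIS. In either case, $b$ is linked to some member $a$ of the MIS.

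If $a$ overlaps a tangle resampled in iteration $t$, its piece has size at least $\tau_0$. Otherwise $a$ already held after iteration $t-1$, and its piece has size at least $\min(t,\tau_0)$ by induction. Resampling $b$ adds one more node to that piece. ∎

**Proof of Theorem 1.** Step 1 processes a constant number of classes. Every relevant set $T$ or $T\cup\{z\}$ is a subset of the variables of an event, so there are polynomially many. Every label has $O(k)$ variables, so its truth table has polynomial size.

After scaling by a power of two, each $\sigma(X_U)$ is a sum of polynomially many $O(\log N)$-bit integers. Fact 4.1 supplies the estimates $\tilde w$ and $\tilde\sigma$, and the ports used to enumerate tangles. Comparisons with the thresholds become integer comparisons after raising both sides to a constant power. A fingerprint depends only on the set $I$. Its construction iterates a fixed map on subsets of $I$, so it takes $O(\log k)$ time by pointer jumping. Hence step 1 takes $O(\log\log N)$ time.

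By Lemma 5.4, some branch has a good table. The tangles are always $\tau_0$-ready, since each has size $\tau_0$. Lemma 5.2 therefore removes them in every iteration.

We then construct the MIS one class at a time. In each class, apply Lemma 4.3 to the active events that overlap no event already chosen. Lemma 3.7 provides the required growth bound. The chosen events are disjoint and all hold, so resampling them extends the execution.

By Claim 5.5, the last call to $\mathsf{Finish}$ also succeeds. The branch makes a constant number of calls, each taking $O(\log\log N)$ time.

Now consider a formula with $m$ clauses. If $k\le\lceil\log m\rceil+2$, construct the truth tables and proceed as above. Otherwise retain $\lceil\log m\rceil+2$ literals from each clause. Under a sufficiently small inverse-polynomial bias, the expected number of violated shortened clauses is less than $1$. Testing all assignments from Fact 4.2 finds a solution. ∎

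## 6 Proof of Lemma 5.2

The procedure works in stages. At the start of a stage, $\mathcal A$ is $\tau$-ready, where initially $\tau=\tau_0$. Put
$$R=\lfloor\tau/(35\kappa)\rfloor\ge1.$$
We will make $\mathcal A$ $(\tau+R)$-ready in constant time, after a one-time precomputation. Once $\tau\ge2L$, goodness implies that no label of $\mathcal A$ holds. Since $R\ge\tau/(70\kappa)$, this takes $O(\log L)=O(\log\log N)$ stages.

### 6.1 A Generic Description of a Stage

Let $V$ be the set of labels of $\mathcal A$ that hold. Join two members of $V$ if their distance is at most $14R+7$. Call the resulting components *clusters*.

The *region* of a set $K\subseteq V$ consists of the labels of $\mathcal A$ within distance $7R$ of $K$. Regions of distinct clusters have distance greater than $7$, so they share no variable.

A *plan for $K$* is a sequence $(S_1,\dots,S_R)$. Each $S_j$ is a maximal disjoint family among the labels in the region of $K$ that hold after $S_1,\dots,S_{j-1}$ have been resampled. A stage chooses one plan for each cluster and performs all of them.

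**Claim 6.1.** After the stage, $\mathcal A$ is $(\tau+R)$-ready.

*Proof.* Let $S_j$ now denote the union of the $j$-th families of the plans. We claim that for $1\le j\le R$, every label $b\in\mathcal A$ holding after round $j$ overlaps $S_j$ and is within distance $7j$ of $V$.

If $b$ did not overlap $S_j$, it would have held after round $j-1$. By induction it would lie in a region, contradicting maximality. The members of $S_j$ held after round $j-1$, which gives the distance bound.

A label $b$ that holds at the end therefore has a chain of overlapping nodes $a_1,\dots,a_R,b$, with $a_j\in S_j$. By readiness, $a_1$ and the nodes from before the stage already form a linked set of size at least $\tau$ containing $a_1$. The rest of the chain adds $R$ nodes. ∎

### 6.2 Implementation in Constant Time

Let $\Gamma^*$ be obtained from $\Gamma$ by joining each tangle to its center. It has degree $2^{O(k)}$. Give its edges ports using Fact 4.1, and add a port that means staying in place.

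A *code* consists of a starting label and $C'L$ steps, for a sufficiently large constant $C'$. Each step specifies a port, a counter increment in $\{-1,0,1\}$, and a mark bit. The counter starts at $1$. The code *describes* the families $S_j$, where $S_j$ is the set of labels reached at marked steps with counter value $j$. There are $\mathrm{poly}(N)\,2^{O(kL)}=\mathrm{poly}(N)$ codes.

**Claim 6.2.** Every plan for a cluster is described by a code.

*Proof.* Append the plan to the current execution, and consider the pieces that contain its nodes. For $j>1$, every node in $S_j$ overlaps a node in $S_{j-1}$. Choose one as its parent. This organizes the plan into trees rooted in $S_1$.

Each piece under consideration thus contains a node of $S_1$. By readiness, it has size at least $\tau$. Every label in the cluster overlaps a member of $S_1$. Consequently these pieces are $\ell$-connected for $\ell=35R\ge14R+21$.

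Since $\tau\ge\kappa\ell$, condition (b) shows that their total size is less than $L$. In particular, there are at most $L/(\kappa\ell)$ of them.

Take a spanning tree on their nodes, using links inside pieces and connections of distance at most $\ell$ between pieces. A link takes at most $2H+2$ steps in $\Gamma^*$, and a connection takes at most $\ell+2$. A traversal of this tree is therefore a walk of length $O(L)$ that visits all of $S_1$.

Keep the counter at $1$ along this walk. At the first visit to each node of $S_1$, insert a traversal of its tree in the plan. Adjust the counter and mark the nodes of the plan along these traversals. They add $O(L)$ steps in total. ∎

**Precomputation:** We compute the following once, in $O(\log L)$ time after the ports are known.

- The labels visited by each code. The endpoints of all walks of length $2^{t+1}$ follow in constant time from those of length $2^t$.
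- All distances up to $O(L)$, by the same doubling.
- The counter values of every code, by prefix sums.
- For every code, variable $x$ and index $j$, the number of nodes in $S_1,\dots,S_j$ containing $x$. After duplicates within each family are removed, this is a sum of $O(L)$ bits.

**Performing a stage:** For each code, let $K$ be the set of labels in $V$ that overlap its family $S_1$. Call the code *valid* if:

1. every label of $V$ within distance $14R+7$ of $K$ belongs to $K$; and
2. the code describes a plan for $K$.

Validity can be tested in constant time. The precomputed counts give the row of every variable after every round of the proposed plan. We can then evaluate every label at every round, by comparing its $O(k)$ values with all entries of its truth table. Membership in the region, disjointness and maximality are constant-depth combinations of these results and the distance table.

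For a valid code, $K$ is a union of clusters. Its plan restricts to a plan for each of them, since their regions share no variable. By Claim 6.2, every cluster lies in the set $K$ of some valid code.

Each $v\in V$ selects the first valid code whose set $K$ contains $v$. All members of a cluster select the same code. A variable in the region of that cluster then advances by the number of nodes of the selected code that contain it. The variable finds this code through the first $v\in V$ within distance $7R$ of a label of $\mathcal A$ containing it.

This performs exactly one plan for every cluster, in constant time and with polynomially many processors. Claim 6.1 completes the proof of Lemma 5.2. ∎

## Appendix A: Proof of Lemma 4.3

**Claim A.1.** Let $G$ have growth at most $\rho$ and a proper coloring $\chi$ by $b$-bit numbers, where $b=O(\log N)$. In constant time we can find a dominating set together with a proper coloring of it by at most $(b+1)^\rho$ colors.

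*Proof.* Start with $G_0=G$, giving every vertex an empty *tag*. For $v\in G_t$, let $\mu_1(v)$ and $\mu_2(v)$ be the smallest colors within distances $1$ and $2$ of $v$ in $G_t$.

If $\mu_1(v)=\mu_2(v)$, then $v$ *retires*. Otherwise, append to its tag the most significant bit position where these two colors differ. The graph $G_{t+1}$ consists of the remaining vertices and the edges of $G$ joining equal tags.

Let $S$ contain each vertex with $\chi(v)=\mu_1(v)$ in some $G_t$ with $t\le\rho$. Color it by its tag at the first such $t$. Two adjacent vertices cannot both be local minima with the same tag, so this coloring is proper. When $v$ retires, a vertex of color $\mu_1(v)$ in its closed neighborhood is a local minimum. Thus $S$ dominates every retired vertex. It remains to show that $G_{\rho+1}$ is empty.

Consider a component $K$ of $G_{t+1}$, with $\mu_1$ and $\mu_2$ computed in $G_t$. Its vertices appended the same bit position. At that position $\mu_1$ has a one and $\mu_2$ has a zero, and above it they have a common prefix.

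For adjacent $u,v\in K$, we have $\mu_2(u)\le\mu_1(v)$ and $\mu_2(v)\le\mu_1(u)$. Their prefixes are therefore equal. It follows that
$$\mu_2(u)<\mu_1(v)\qquad\text{for all }u,v\in K.\tag{3}$$

Suppose that $v\in G_{\rho+1}$. For $0\le t\le\rho$, choose a vertex $z_t$ of color $\mu_2(v)$ within distance $2$ of $v$ in $G_t$. If $t'>t$, then $z_{t'}$ lies in the component of $v$ in $G_{t+1}$. By (3), $z_t$ is outside the closed neighborhood of $z_{t'}$ in $G_t$.

These two vertices have the same tag in $G_t$, so they are distinct and nonadjacent in $G$. We have found $\rho+1$ independent vertices in a ball of radius $2$, which is a contradiction. ∎

**Proof of Lemma 4.3.** Begin with the vertex indices as colors. Apply Claim A.1 three times, each time to the subgraph induced by the previous dominating set. The final set has $(\log\log\log N)^{O(1)}$ colors. Compute an MIS $I$ of this set greedily, one color at a time, in $O(\log\log N)$ time. Every vertex is within distance $4$ of $I$.

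Add $I$ to the output, remove its closed neighborhood, and repeat on the remaining graph.

A ball of radius $d+1$ is covered by the radius-$2$ balls around a maximal independent subset of the concentric ball of radius $d$. So an independent set within a radius-$4$ ball has at most $\rho^3$ vertices. A vertex surviving $t$ repetitions has $t+1$ independent vertices within distance $4$: itself, and one output vertex from each repetition. Hence no vertex survives $\rho^3$ repetitions. ∎
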